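\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Prob}{\mathrm{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Abundance and absence of stable attractors in Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical Kauffman networks have a superpolynomial number of attractors,
but many of these do not survive small fluctuations in the timing of
updates. For the remaining, stable attractors, Klemm and Bornholdt
inferred from simulations that the average number grows sublinearly with
system size $N$. We treat the same model and the same stability
criterion analytically and prove that this average grows exponentially,
at least as $1.014^N$. At the same time, almost every large network has
no stable attractor at all: the probability of having one is of exact
order $N^{-1/6}\ln N$. Slow growth is recovered in the nonvanishing
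fraction of networks whose feedback, after removal of the frozen nodes,
consists of loops of single-input nodes. There the average number of
stable attractors is $\frac16\ln N+O(1)$.
\end{abstract}

\maketitle

Random Boolean networks with two inputs per node were introduced by
Kauffman as a caricature of gene regulation, with attractors in the role
of cell types \cite{Kauffman69}. They sit at the critical point between
order and chaos, and the dependence of their number of attractors on the
number $N$ of nodes has been studied ever since. The early estimate
$\sqrt N$ gave way to a proof that the average grows faster than any
power of $N$ \cite{Samuelsson03}. For the simpler critical networks with
one input per node, the average is now known to be $(2/\sqrt e)^N$ up to
a power of $N$ \cite{Fink23,Bavisetty26}. For two inputs we know of no
earlier exponential lower bound.

All of these counts refer to perfectly synchronous update. Klemm and
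Bornholdt \cite{Klemm05} proposed to count an attractor only if it
recovers from small delays of its switching events. Enumerating networks
of up to about 40 nodes, they found that the average number of such
stable attractors grows roughly as $N^{0.5}$. Power laws were then also
obtained for random asynchronous update, by scaling arguments
\cite{Greil05} and by computation on much larger networks
\cite{Rozum21}. The view emerged that robustness against timing noise
brings the attractor count back to a slow, biologically plausible growth
\cite{Mihaljev06,Braunewell09}. To our knowledge, however, the large $N$
behavior of the stable attractors has not been derived.

In this paper we show that the sublinear law fails for large $N$. Let
$S$ be the number of stable attractors of a network. Our main result is
that, for all sufficiently large $N$, its ensemble average obeys
\begin{equation}\label{eq:mean}
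1.014^N\le\av{S}\le 2^N ,
\end{equation}
while the probability of having any stable attractor is
\begin{equation}\label{eq:exist}
\Prob(S>0)\asymp N^{-1/6}\ln N .
\end{equation}
Here $\asymp$ means that the ratio of the two sides stays between two
positive constants. We also single out a class of networks, called
simple below, whose probability stays away from zero and for which
\begin{equation}\label{eq:log}
\av{S\mid\text{simple}}=\tfrac16\ln N+O(1).
\end{equation}
The derivations use no mean field or scaling assumption. Throughout, $N$
is sufficiently large, $c$ and $C$ are positive constants that may change
from line to line, and $(n)_k=n(n-1)\cdots(n-k+1)$.

Let us first specify the model. Each node $i$ independently draws an
ordered pair of distinct inputs $a(i),b(i)$ uniformly from the other
$N-1$ nodes, and a rule $f_i$ uniformly from the 16 Boolean functions of
two variables. The synchronous dynamics is
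\begin{equation}
x_i(t+1)=f_i\bigl(x_{a(i)}(t),x_{b(i)}(t)\bigr),
\end{equation}
and an attractor is a periodic orbit of this map, fixed points included.
There are only $2^N$ states, which gives the upper bound in
Eq.~(\ref{eq:mean}). We say that node $i$ flips at step $t$ if
$x_i(t)\ne x_i(t-1)$.

Stability is defined as in Ref.~\cite{Klemm05}. Time is made continuous,
and each node responds through a low pass filter,
\begin{equation}\label{eq:filter}
x_i(t+1)=\Theta\Bigl[\frac1{2s}\int_{t-s}^{t+s}\!\phi_i(t')\,dt'
-\frac12\Bigr],
\end{equation}
where $\phi_i=f_i(x_{a(i)},x_{b(i)})$, $\Theta$ is the step function,
and $s$ is small ($s<1/4$ suffices). At some step $T$ of an attractor,
an arbitrary subset of the flips is postponed by a time $\epsilon<s$.
The attractor is stable if every such perturbation is followed by a step
at which all flips are simultaneous again. Fixed points are stable.

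Only one consequence of Eq.~(\ref{eq:filter}) is needed. \emph{The
perturbed solution has the same flips as the original one, each with a
lag $0$ or $\epsilon$. For $t\ge T$, a flip at step $t+1$ inherits its
lag from an input that flips at step $t$.} This follows by induction. If
the inputs of node $i$ flip only at the instants $t$ and $t+\epsilon$,
then $\phi_i$ can change only at these instants. Two changes form a pulse
shorter than $s$, which the filter removes. A single change is reproduced
one time unit later. Changes belonging to different steps never share an
averaging window, because $2s<1-\epsilon$.

Next we remove the frozen nodes \cite{Bilke01,Kaufman05}. A node is
declared frozen if its rule becomes constant when the values of the
previously frozen nodes are inserted, and this is repeated as long as
possible. A constant rule stays constant under further insertions, so
the outcome does not depend on the order. Frozen nodes never flip on an
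attractor. Each of the remaining, \emph{free} nodes is left with a rule
that depends on exactly one or exactly two other free nodes, and from now
on only these count as its inputs. This \emph{reduced network} has the
same attractors as the full one, and the inheritance of lags holds for
its inputs by the same argument.

We call a directed cycle of the reduced network a \emph{pure loop} if all
its nodes have a single input. A pure loop is even or odd according to
its number of inverting nodes. Different pure loops are disjoint, and $L$
denotes the total number of nodes on them. The network is \emph{simple}
if its reduced network has no directed cycles other than pure loops.

Two criteria decide stability in all cases that we need. They extend the
picture of causal chains in Ref.~\cite{Klemm05}.

(i) \emph{On a stable attractor, the pure loops together carry at most
one flip per step.} Indeed, a flip on a pure loop travels around it
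forever and keeps its lag. If there are two or more flips, we postpone
exactly one, and synchrony is never regained. Adding the update rules
around a loop modulo 2 shows that its number of flips per step has the
parity of the loop. Hence a network with two odd pure loops has $S=0$.

(ii) \emph{Let one pure loop carry exactly one flip per step. Suppose
the other nodes that ever flip can be ordered such that, whenever one of
them flips at step $t+1$, each of its inputs that flips at step $t$ lies
on the loop or comes earlier in the order. Then the attractor is stable.}
Indeed, the flip on the loop keeps one lag from step $T$ on. By
induction, all flips of the $j$th node have this lag from step $T+j$ on.

In a simple network, the states of the pure loops determine the whole
attractor. An even loop has two states without flips. An odd loop of
length $l$ has $2l$ states with one flip, and they form a single orbit.
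The nodes outside the loops can be ordered along the links, so (ii)
applies. A simple network with $\kappa$ pure loops therefore has
\begin{equation}\label{eq:simple}
S=\begin{cases}
2^{\kappa}&\text{if no loop is odd,}\\
2^{\kappa-1}&\text{if exactly one loop is odd,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

How can a network have many more stable attractors than this? A long
ring stores exponentially many patterns, but left to itself it never
realigns its flips. The remedy, familiar from delay line memories, is to
retime the circulating pattern with a clock. A single gate turns out to
be enough. Take three nodes with states $\alpha,\beta,\gamma$ and a ring
with states $y_1,\dots,y_n$, and let
\begin{equation}\label{eq:core}
\begin{aligned}
\alpha(t+1)&=1\oplus\beta(t),\qquad \beta(t+1)=\alpha(t),\\
\gamma(t+1)&=\alpha(t)\oplus\beta(t),\\
y_1(t+1)&=y_n(t)\oplus\gamma(t),\\
y_j(t+1)&=y_{j-1}(t)\oplus\sigma_j\qquad(2\le j\le n).
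\end{aligned}
\end{equation}
Here $\oplus$ is addition modulo 2, $n\ge2$, and the $\sigma_j$ are
arbitrary bits. Any forest of single-input nodes may be attached
downstream of these $n+3$ nodes. We call the result a \emph{clocked
ring}. Synchronous cycles of two linked loops were counted in
Ref.~\cite{KaufmanDrossel05}. The point here is their stability:
\emph{a clocked ring has at least $2^n/n$ attractors, and all of them are
stable.}

The nodes $\alpha,\beta$ form a pure loop with period 4 and one flip per
step. Thus $\gamma$ flips at every step of an attractor. Consequently
$y_1$ flips at step $t+1$ precisely when $y_n$ does \emph{not} flip at
step $t$, and its only flipping input is then $\gamma$. The pattern
passes through the gate, but its timing does not. Criterion (ii) applies
with the order $\gamma,y_1,\dots,y_n$, followed by the forest.

To count the attractors, consider the $2^{n+2}$ states of
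Eq.~(\ref{eq:core}) with $\gamma=1\oplus\alpha\oplus\beta$. They form an
invariant set on which $\gamma$ alternates. One round trip gives
\begin{equation}
y_j(t+n)=y_j(t)\oplus\gamma(t+n-j)\oplus\sigma_2\oplus\dots\oplus\sigma_n .
\end{equation}
Since $\gamma(t+2n)=\gamma(t)$, the added terms cancel in pairs over four
round trips. Each of these states thus has a period dividing $4n$, and
they form at least $2^{n+2}/(4n)=2^n/n$ attractors.

These attractors also withstand weak ongoing noise. Starting from
synchrony, let each flip follow its cause after an arbitrary time between
$1-\eta$ and $1+\eta$. The chain of causes reaches the loop
$\alpha,\beta$, or the initial step, within $N$ steps. A flip is
therefore within $2N\eta$ of the flip on that loop in the same step. If
$4N\eta<s$, the pulses at $y_1$ remain too short to pass the filter, and
by induction the sequence of states is kept forever.

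Let us now calculate the probability of a given reduced network. Freezing
has been analyzed as a stochastic process in
Refs.~\cite{Kaufman05,Samuelsson06}. We need bounds at finite $N$, and
obtain them with a threshold representation borrowed from epidemics and
bootstrap percolation \cite{Scalia85,Janson12}. A random rule with two,
one, or no inputs fixed is constant with probability $1$, $1/2$, or
$1/8$. If $k$ given nodes are fixed at given values, the rule of any
other node thus becomes constant with probability
\begin{equation}\label{eq:G}
G(k)=\frac{k}{N-1}+\frac{(N-1-k)(N-2-k)}{8(N-1)(N-2)} .
\end{equation}
This function increases from $G(0)=1/8$ to $G(N-1)=1$.

Allow only the nodes of a set $W$ of size $M$ to freeze, and let $Q_M$
be the probability that all of them do. The frozen set equals a given
$F\subseteq W$ if and only if all of $F$ freezes when only $F$ is allowed
to, and no rule in $W\setminus F$ is constant once the values on $F$ are
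inserted. The first event depends only on the random choices made by the
nodes of $F$. Hence exactly $k$ nodes freeze with probability
\begin{equation}\label{eq:law}
\binom Mk Q_k\,[1-G(k)]^{M-k}.
\end{equation}
These probabilities sum to one for each $M$, which determines
$Q_0,Q_1,\dots$ recursively.

Now draw independent integers $\tau_1,\dots,\tau_M\ge0$ with
$\Prob(\tau_i\le k)=G(k)$. Let $k^*$ be the least $k\ge0$ such that at
most $k$ of them are $\le k$. Call a family of $k$ integers complete if,
for every $0\le j<k$, more than $j$ of them are $\le j$. Then $k^*=k$ if
and only if $k$ of the $\tau_i$ form a complete family and the others
exceed $k$. The law of $k^*$ thus has the form (\ref{eq:law}) and obeys
the same recursion. It follows that \emph{the number of frozen nodes is
distributed as $k^*$, and $Q_M$ is the probability that
$\tau_1,\dots,\tau_M$ is complete.}

This gives a lower bound on $Q_M$. For $k\le 9N/10$, the difference
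$G(k)-(k+1)/(N-1)$ is positive and decreasing, so $G(k)/(k+1)$ decreases.
For $k<M\le9N/10$ we get $G(k)/G(M-1)\ge(k+1)/M$. Conditioned on being at
most $M-1$, the $\tau_i$ are therefore stochastically smaller than
uniform variables on $\{0,\dots,M-1\}$. Lowering the members of a
complete family keeps it complete. Exactly $(M+1)^{M-1}$ of the $M^M$
sequences in this range are complete, namely the parking functions
\cite{Konheim66}. Hence
\begin{equation}\label{eq:Q}
Q_M\ge G(M-1)^M/M\qquad(1\le M\le 9N/10).
\end{equation}

Suppose next that $N-m$ nodes are frozen, and consider one of the other
$m$ nodes. Its rule reduces to a prescribed nonconstant function of one
prescribed further node among these $m$ with probability
\begin{equation}\label{eq:w1}
\begin{aligned}
w_1(m)&=\frac{2(N-m)\cdot\frac14+2(m-2)\cdot\frac1{16}}{(N-1)(N-2)}\\
&=\frac1{2(N-1)}\Bigl[1-\frac34\,\frac{m-2}{N-2}\Bigr].
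\end{aligned}
\end{equation}
The two terms correspond to the second original input being frozen or
not. For a prescribed function depending on two prescribed nodes, the
probability is $w_2=1/[8(N-1)(N-2)]$. Neither probability depends on the
frozen values. By the argument that gave Eq.~(\ref{eq:law}), a given
reduced network on a given set of $m$ nodes, $m_2$ of which have two
inputs, occurs with probability exactly
\begin{equation}\label{eq:weight}
Q_{N-m}\;w_1(m)^{m-m_2}\,w_2^{m_2}.
\end{equation}

We can now prove Eq.~(\ref{eq:mean}) by counting clocked rings with $m$
free nodes. There are $\binom Nm$ choices of the free set and
$(m)_{n+3}$ ways to place the nodes of Eq.~(\ref{eq:core}). By Cayley's
formula there are $r\,m^{m-r-1}$ forests on $m$ nodes with $r$ given
roots \cite{Moon70}, here with $r=n+3$. Each of the nodes
$y_2,\dots,y_n$ and each nonroot node of the forest may copy or invert,
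which gives a factor $2^{m-4}$. All these reduced networks are different
and have $m_2=2$. Therefore
\begin{multline}
\av S\ge\binom Nm Q_{N-m}\,w_1(m)^{m-2}w_2^2\\
\times(m)_{n+3}\,(n+3)\,m^{m-n-4}\,2^{m-4}\,\frac{2^n}{n}.
\end{multline}
Take $m=\lfloor uN\rfloor$ with $u=1/7$, and $n=\lfloor m/2\rfloor$. Up
to powers of $N$, Stirling's formula and Eqs.~(\ref{eq:Q}) and
(\ref{eq:w1}) give
\begin{align*}
\tbinom Nm&\gtrsim u^{-m}(1-u)^{-(N-m)},\\
Q_{N-m}&\gtrsim(1-u+u^2/8)^{N-m},\\
[2m\,w_1(m)]^m&\gtrsim[u(1-3u/4)]^m,\\
(m)_{n}\,m^{-n}\,2^n&\gtrsim(2/\sqrt e)^m .
\end{align*}
The last factor is the one that governs networks with one input per node
\cite{Fink23}. Multiplying, we obtain $\ln\av S\ge N\varphi-O(\ln N)$
with
\begin{equation}
\begin{aligned}
\varphi&=u\ln\frac{2-3u/2}{\sqrt e}
+(1-u)\ln\Bigl[1+\frac{u^2}{8(1-u)}\Bigr]\\
&=\frac17\Bigl(\ln\frac{25}{14}-\frac12\Bigr)+\frac67\ln\frac{337}{336}
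>0.01394 .
\end{aligned}
\end{equation}
Since $\ln1.014<0.01391$, this proves Eq.~(\ref{eq:mean}).

Let us turn from these rare networks to typical ones. It is known from
Refs.~\cite{Socolar03,Kaufman05} that about $N^{2/3}$ nodes are free and
about $N^{1/3}$ take part in feedback. For Eqs.~(\ref{eq:exist}) and
(\ref{eq:log}) we need three estimates on these scales: an upper bound on
the number of free nodes, bounds on both tails of $L$, and a lower bound
on the probability of being simple.

For the first estimate, bar $\ell$ given nodes from freezing, where
$0\le\ell\le N^{1/3}$. Let $U_\ell$ be the number of nodes left unfrozen,
the barred ones included. It is distributed as $N-k^*$ with $M=N-\ell$.
Put $q_m=1-G(N-m)$. For $m\ge5N^{2/3}$, Eq.~(\ref{eq:G}) gives
\begin{equation}
\frac m{2N}\le q_m\le\frac mN-\frac{m^2}{9N^2},
\end{equation}
and moreover $\ell\le m^2/(25N)$. As in Ref.~\cite{Janson12}, we use that
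$Y_m=|\{i:\tau_i>N-m\}|/q_m$ is a martingale for decreasing $m$. Its mean
is $M$, and its variance is at most $N/q_m\le2N^2/m$. If $N-k^*=m$,
exactly $m-\ell$ thresholds exceed $N-m$, so that
\begin{equation}
Y_m-M\ge\frac{m-\ell-Nq_m}{q_m}\ge\frac m9-\frac m{25}\ge\frac m{15}.
\end{equation}
Doob's maximal inequality now yields
$\Prob(U_\ell\ge m)\le450N^2/m^3$ for $m\ge5N^{2/3}$. Summing over $m$
gives
\begin{equation}\label{eq:U}
\av{U_\ell}\le CN^{2/3}\qquad(0\le\ell\le N^{1/3}).
\end{equation}

The second estimate concerns $L$. By Eq.~(\ref{eq:weight}), the reduced
rules are independent once the free set is given. If this set has $m$
nodes, a node has a prescribed single input with probability at most
$1/(m-1)$. The mean number of nodes on pure loops of length $l$ is then
at most $(m)_l/(m-1)^l\le4e^{-l(l-1)/(2m)}$. The sum over $l$ is
$O(\sqrt m)$, and Eq.~(\ref{eq:U}) implies
\begin{equation}\label{eq:Lup}
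\av L\le CN^{1/3}.
\end{equation}

For the lower tail we use a symmetry. The pure loops define a
derangement, i.e.\ a permutation without fixed points, of the nodes on
them. Replace it by any other derangement of these nodes, with any choice
of copying and inverting rules. This changes neither the weight
(\ref{eq:weight}) nor the other cycles of the reduced network, because a
cycle that meets a pure loop is that loop. Thus, \emph{given $L$ and
whether the network is simple, the pure loops are the cycles of a uniform
derangement of $L$ points, and each is independently odd with probability
$1/2$.} The analogous fact for one input per node is used in
Refs.~\cite{Samuelsson05,Bavisetty26}.

Let $d_n$ be the fraction of derangements among the permutations of $n$
points, so that $|d_n-1/e|\le1/(n+1)!$. For $\ell\ge2$ we count in two
ways the sets of $\ell$ nodes that are unions of pure loops. Given
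$L=n\ge\ell$, their mean number is $d_\ell d_{n-\ell}/d_n$. On the other
hand, there are $(N)_\ell d_\ell$ choices of a set together with a
derangement of it. A choice is realized if and only if, after freezing
with these $\ell$ nodes barred, the rule of each of them depends on the
prescribed input alone. (In that case none of them could have frozen, so
barring them made no difference.) This has probability
$\av{[2w_1(U_\ell)]^\ell}$. With $p_n=\Prob(L=n)/d_n$ for $n\ge2$, we
arrive at the identity
\begin{equation}\label{eq:H}
H_\ell:=\sum_{n\ge\ell}p_n\,d_{n-\ell}
=(N)_\ell\,\av{[2w_1(U_\ell)]^\ell}.
\end{equation}
By Eq.~(\ref{eq:w1}), the right side is at least
$1-\ell^2/N-\ell\av{U_\ell}/N$. Hence Eq.~(\ref{eq:U}) gives
$H_\ell\ge1-C\ell N^{-1/3}$ for $\ell\le N^{1/3}$. Taking $C\ge1$, this
holds for all larger $\ell$ too, since $H_\ell\ge0$.

Sorting permutations by their number of fixed points shows that
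$\sum_{j=0}^kd_{k-j}/j!=1$. This inverts Eq.~(\ref{eq:H}):
\begin{equation}
\sum_{n\ge\ell}p_n=\sum_{j\ge0}\frac{H_{\ell+j}}{j!}
\ge e\bigl[1-C(\ell+1)N^{-1/3}\bigr].
\end{equation}
Using $d_n\ge1/e-1/(\ell+1)!$ for $n\ge\ell$, we find
$\Prob(L<\ell)\le e/(\ell+1)!+C(\ell+1)N^{-1/3}$. The first term is below
$1/N$ for $\ell\ge\ln N$, and $\Prob(L<\ell)$ increases with $\ell$.
Therefore
\begin{equation}\label{eq:Llow}
\Prob(L<\ell)\le C(\ell+\ln N)\,N^{-1/3}\qquad\text{for all }\ell>0.
\end{equation}

The third estimate is
\begin{equation}\label{eq:psimple}
\Prob(\text{simple})\ge c .
\end{equation}
Given $m$ free nodes, each has two inputs with probability
$10\binom{m-1}2w_2/q_m\le m/N$, since ten of the 16 rules depend on both
variables. The mean number of two-input nodes is thus at most $m^2/N$,
which is $O(\sqrt m)$ for $m=O(N^{2/3})$. By Eqs.~(\ref{eq:U}) and
(\ref{eq:Llow}) and Markov's inequality, there is a constant $\lambda$
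such that, with probability at least $1/2$, we have $m\ge N^{1/4}$ and at
most $\lambda\sqrt m$ two-input nodes. Condition on such a free set and
such a set of two-input nodes. By Eq.~(\ref{eq:weight}), each free node
then picks its input, or pair of inputs, independently and uniformly
among the other free nodes.

Fix a set $R$ of $r=\lceil\lambda\sqrt m\rceil$ free nodes that contains
all two-input nodes. It suffices that no cycle passes through $R$. Reveal
the inputs of the nodes outside $R$. Let $D$ consist of $R$ and all nodes
whose chain of inputs leads to $R$. It is a forest with roots $R$, and
the remaining free nodes take their inputs from one another. Cayley's
formula gives, for $m/16\le h\le m/8$,
\begin{equation}
\begin{aligned}
\Prob(|D|=h)&=\binom{m-r}{h-r}
\frac{r\,h^{h-r-1}(m-h-1)^{m-h}}{(m-1)^{m-r}}\\
&\ge\frac r{4h}\cdot\frac{(h)_r}{h^r}\cdot
\binom mh\frac{h^h(m-h)^{m-h}}{m^m}.
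\end{aligned}
\end{equation}
Here we used $\binom{m-r}{h-r}=\binom mh(h)_r/(m)_r$ and
$(1-1/j)^j\ge1/4$ for $j\ge2$. The three factors are at least
$c/\sqrt m$, $e^{-r^2/h}\ge c$, and, by Stirling's formula, $c/\sqrt m$.
Summing over $h$ gives $\Prob(|D|\le m/8)\ge c$.

On this event, reveal the inputs of $R$, and let $h_i$ be the size of the
tree with root $i$. A cycle that visits the distinct roots
$i_1,\dots,i_k$ requires each of them to have an input in the tree of its
cyclic predecessor. This has probability at most
$\prod_j2h_{i_j}/(m-1)$. The sum over all sequences of roots is at most
$\sum_{k\ge1}[2|D|/(m-1)]^k\le\sum_{k\ge1}3^{-k}=1/2$. This proves
Eq.~(\ref{eq:psimple}).

It remains to combine the estimates. Let $g_j(n)$ be the probability of
exactly $j$ odd pure loops, given $L=n$. The exponential generating
function of cycles of length at least two is $\Lambda(z)=-\ln(1-z)-z$,
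and even and odd cycles each contribute one half of it. Thus
\begin{equation}
\sum_nd_n\,g_j(n)\,z^n=e^{\Lambda/2}\,\frac{(\Lambda/2)^j}{j!}.
\end{equation}
For $\theta>0$, integer $j\ge0$, and an entire function $\psi$ with
$\psi(1)\neq0$, the coefficient of $z^n$ in
$\psi(z)(1-z)^{-\theta}[-\ln(1-z)]^j$ is asymptotic to
$\psi(1)\,n^{\theta-1}(\ln n)^j/\Gamma(\theta)$ \cite{Flajolet90}. Since
$g_0(n)>0$ for every possible value $n\ne1$ of $L$, we have, uniformly in
these $n$,
\begin{equation}\label{eq:g}
g_0(n)\asymp\frac1{\sqrt{n+1}},\qquad
g_0(n)+g_1(n)\asymp\frac{\ln(n+2)}{\sqrt{n+1}} .
\end{equation}
Applying Eq.~(\ref{eq:Llow}) for $\ell\le N^{1/3}$, and the trivial bound
beyond, gives
\begin{equation}
\Bigl\langle\frac1{\sqrt{L+1}}\Bigr\rangle
=\int_1^\infty\frac{\Prob(L+1\le\ell)}{2\ell^{3/2}}\,d\ell
\le CN^{-1/6}.
\end{equation}
By criterion (i) and $L\le N$, it follows that
\begin{equation}
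\Prob(S>0)\le\av{g_0(L)+g_1(L)}\le CN^{-1/6}\ln N .
\end{equation}
Conversely, by Eqs.~(\ref{eq:Lup}) and (\ref{eq:psimple}), the network is
simple and has $L\le CN^{1/3}$ with probability at least $c$. Given this,
Eqs.~(\ref{eq:simple}) and (\ref{eq:g}) show that $S>0$ with probability
at least $cN^{-1/6}\ln N$. This proves Eq.~(\ref{eq:exist}). A fixed
point requires that no pure loop is odd, and in a simple network this is
also sufficient. The same argument with $g_0$ alone therefore gives
\begin{equation}\label{eq:fp}
\Prob(\text{a fixed point exists})\asymp N^{-1/6}.
\end{equation}

Finally, averaging Eq.~(\ref{eq:simple}) over the parities of $\kappa$
loops gives $1+\kappa/2$. A uniform derangement of $n$ points has on
average $\sum_{l=2}^nd_{n-l}/(l\,d_n)=\ln(n+1)+O(1)$ cycles. The positive
part of $\ln[(L+1)/N^{1/3}]$ has bounded mean by Eq.~(\ref{eq:Lup}). The
mean of its negative part is
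$\int_1^{N^{1/3}}\Prob(L+1\le\ell)\,d\ell/\ell$, which is bounded by
Eq.~(\ref{eq:Llow}). By Eq.~(\ref{eq:psimple}), both means stay bounded
when we condition on the network being simple. This proves
Eq.~(\ref{eq:log}).

Let us compare these results with earlier work. They rule out the
sublinear law of Ref.~\cite{Klemm05} as an asymptotic statement, but they
do not conflict with the data behind it. At $N=40$ the factor $1.014^N$
is still below 2, and the function $N^{-1/6}\ln N$ starts to decrease
only near $N=400$. The fit $1.107+0.108N^{0.448}$ reported there rises by
$0.34$ between $N=5$ and $N=40$, close to the value
$\frac16\ln8\approx0.35$ suggested by Eq.~(\ref{eq:log}). At such sizes
this agreement is only suggestive. The large basins found for stable
attractors are also a property of small networks. The probability that a
random initial state of a random network leads to a stable attractor is
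at most $\Prob(S>0)$ and tends to zero.

Equation (\ref{eq:mean}) is in particular a bound on the number of all
attractors, and it raises the superpolynomial bound of
Ref.~\cite{Samuelsson03} to an exponential one. We have counted only one
family of networks, and the exact growth rate remains open. For fixed
points, Marcus et al.\ \cite{Marcus26} found the existence probability
$(1-\bar K/2)^{1/2}$ in the frozen phase of networks with mean in-degree
$\bar K<2$, and a critical window of width $N^{-1/3}$. Extrapolating
their formula to this window suggests the exponent $1/6$, which
Eq.~(\ref{eq:fp}) establishes for the present critical ensemble.

The attractors of random asynchronous update \cite{Greil05,Rozum21} are
different objects, of which every network has at least one, and
Eq.~(\ref{eq:mean}) does not apply to them. Our estimates do bound their
number from below. With the frozen nodes at their values, the two resting
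states of an even pure loop are preserved under any update order. A
network with $\kappa_+$ even pure loops thus has at least $2^{\kappa_+}$
asynchronous attractors. Given $L=n$, the mean of $2^{\kappa_+}$ is the
coefficient of $z^n$ in $e^{3\Lambda/2}$ divided by $d_n$, which is of
order $\sqrt{n+1}$. By Eq.~(\ref{eq:Llow}), the ensemble average is at
least $cN^{1/6}$. The asymptotic exponent therefore cannot lie below
$1/6$, which is at the upper end of the numerical estimate $0.12\pm0.05$
of Ref.~\cite{Rozum21}.

For the use of Boolean networks as models of cells, these results mean
that stability against weak timing noise does not by itself restore
Kauffman's square root law. A large random network almost always contains
two independent oscillators that cannot be brought to rest, and it then
has no stable attractor. A network whose timing derives from a single
oscillator can have exponentially many. A moderate number of stable
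attractors would thus have to come from how the feedback of a network is
organized, since it does not follow from criticality alone.

\end{document}
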